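# Cluster complexes and X-foliations beyond Dynkin and Euclidean type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of the cluster complex of every acyclic quiver and every weighted projective line. For all of them, the fundamental group of the exchange graph is generated by squares and pentagons. We also determine which X-foliations of a connected acyclic quiver are compact, and prove the Euclidean semi-compactness conjecture of Qiu and Tang.

## 1. Introduction

Throughout, $\mathcal H$ is one of the following hereditary categories, and $n$ is the rank of $K_0(\mathcal H)$.

- $\operatorname{mod}\Lambda$, for a finite-dimensional hereditary algebra $\Lambda$ over a perfect field $k$.
- $\operatorname{coh}\mathbb X$, for a weighted projective line [GL] over an algebraically closed field $k$. We write $p_i$ for the weights and put $\chi=2-\sum_i(1-1/p_i)$.

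The vertices of the *cluster complex* $\Delta(\mathcal H)$ are the indecomposable rigid objects of $\mathcal H$ and the shifts $P[1]$ of indecomposable projectives. A set of vertices is a simplex if $\operatorname{Hom}(E,F[1])=0$ in $D^b(\mathcal H)$ for all its members $E,F$. This is the complex of rigid objects of the cluster category [BMRRT, BKL].

The complex is pure of dimension $n-1$. Its facets are the *clusters*, and its dual graph is the *exchange graph*. The cluster complex of every acyclic skew-symmetrizable cluster algebra has the form $\Delta(\operatorname{mod}\Lambda)$ over a finite field [R].

### Previous results

In finite type, $\Delta$ is an $(n-1)$-sphere (see [DIJ]). The exchange graph is always connected [BMRRT, H, FG].

Qiu and Tang [QT1] attached a one-dimensional *X-foliation* to each point $X$ of a cluster complex. They proved that $\Delta$ is contractible for Euclidean quivers, and that squares and pentagons generate the fundamental group of the exchange graph for Dynkin and Euclidean quivers. Yan and Zhu [YZ, Theorem A.1] proved contractibility in all symmetrizable affine types.

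He and Le [HL] showed that the support $\tau$-tilting complex of any algebra is homotopy equivalent to a union of Asai's convex neighbourhoods [A]. They computed its homotopy type for certain tame weakly symmetric algebras. The weight type $(2,2,2,2)$ is covered by the results of [FST] on surfaces.

For foliations, [QT1] proves compactness when $X$ is a vertex in Dynkin type or a rigid regular simple in Euclidean type. It proves semi-compactness for vertices outside the tubes in type $\widetilde A$. The sequel [QT2] proves that there are no closed leaves, assuming a green-to-red sequence. It deduces compactness for all $X$ in finite type, and gives a sufficient condition for a leaf to have an endpoint.

### New results

Call a set of simple $\Lambda$-modules *spherical* if the Euler quadratic form is positive definite on its span.

**Theorem A.**

1. If $\Lambda$ is representation-infinite, then $\Delta(\operatorname{mod}\Lambda)$ is contractible.
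2. For every $\Lambda$, the subcomplex $\Delta^+$ spanned by modules is homotopy equivalent to the complex of spherical sets of simples.
3. $\Delta(\operatorname{coh}\mathbb X)$ is contractible if $\chi>0$, and is homotopy equivalent to $S^{n-3}$ if $\chi\le0$.

Part 1 adds all wild types to [QT1, Corollary 1.5] and [YZ]. Through the categorification in [BG], part 3 proves Conjecture 1.5(2) of Kaufman and Greenberg [KG] for $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$.

**Theorem B.** For every $\mathcal H$, the exchange graph becomes simply connected when its rank-two cycles are filled. These cycles have length $4$, $5$, $6$ or $8$. If $k$ is algebraically closed, they are squares and pentagons.

In particular, [QT1, Corollary 1.6] holds for every acyclic quiver.

**Theorem C.** Let $Q$ be a connected acyclic quiver and $X$ any point of its cluster complex.

1. The $X$-foliation is compact if and only if either $Q$ is Dynkin, or $Q$ is Euclidean and every vertex in the support of $X$ lies in a tube.
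2. If $Q$ is Euclidean, every $X$-foliation is semi-compact.
3. There is a wild quiver with three vertices and a vertex $X$ of its cluster complex whose foliation is not semi-compact.

The Dynkin case is due to [QT1, QT2]. Parts 1 and 2 settle the rest of [QT1, Conjecture 1.8]. Part 3 disproves the expectation in [QT1, §4.2] that semi-compactness holds in general.

The main step towards Theorems A and B is Proposition 3: an effective *real* class of positive Euler square always has a rigid summand. The proof of Theorem C is independent of Sections 2–4.

## 2. Rigid summands of real classes

Let $V=K_0(\mathcal H)\otimes\mathbb R$, with Euler form $\langle-,-\rangle$. Put
$$q(\alpha)=\langle\alpha,\alpha\rangle,\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad \hom=\dim_k\operatorname{Hom}.$$
For sheaves, $\delta$ is the class of an ordinary simple sheaf. Thus $\langle\alpha,\delta\rangle=-\langle\delta,\alpha\rangle=\operatorname{rk}\alpha$, and $[E(\vec c)]=[E]+(\operatorname{rk}E)\delta$ for the canonical element $\vec c$.

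Set $(E^+,E^-)=(E,\tau E)$ for $E\in\mathcal H$. For $E=P[1]$, set $(E^+,E^-)=(0,\nu P)$, where $\nu$ is the Nakayama functor. For such objects $E,F$ and $Y\in\mathcal H$, Auslander–Reiten duality gives
$$\operatorname{Hom}(E,F[1])\cong D\operatorname{Hom}(F^+,E^-),\qquad \langle F,Y\rangle=\hom(F^+,Y)-\hom(Y,F^-).\tag{1}$$

For a vertex $E$, let $N_E$ be the set of $\alpha\in V$ such that

- $\langle\alpha,Y\rangle>0$ for every nonzero quotient $Y$ of $E^+$, and
- $\langle\alpha,Y\rangle<0$ for every nonzero subobject $Y$ of $E^-$.

Define $D_E$ by the corresponding weak inequalities. Both sets are convex cones, $D_E$ is closed, and $N_E+D_E\subset N_E$.

For modules these are Asai's neighbourhoods, and the next two lemmas are essentially in [A, HL]. We give proofs that also cover sheaves.

**Lemma 1.**

(a) $N_E$ is open.

(b) $[E]\in N_E$. If $F$ is an object of $\mathcal H$ or a shifted projective, and $\operatorname{Hom}(E,F[1])=0=\operatorname{Hom}(F,E[1])$, then $[F]\in D_E$.

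(c) A finite set $\sigma$ of vertices is a simplex if and only if $\bigcap_{E\in\sigma}N_E\ne\varnothing$.

*Proof.* (a) Unless $E$ is a vector bundle, only finitely many classes $[Y]$ occur. Let $E$ be a bundle. The quotient $E/E(-\vec c)$ shows that the rank is positive on $N_E$.

Subsheaves $Y$ of a fixed bundle $F$ have finitely many classes modulo $\mathbb Z\delta$, because they have line bundle filtrations of bounded length and $\operatorname{Pic}\mathbb X/\mathbb Z\vec c$ is finite. Also $\langle\mathcal O,Y\rangle\le\hom(\mathcal O,F)$. So any family of subsheaves contains finitely many $Y_j$ such that every class in the family is $[Y_j]-m\delta$ for some $j$ and $m\ge0$.

Apply this to the proper subsheaves of $E$ and to the nonzero subsheaves of $\tau E$. It follows that finitely many strict inequalities define $N_E$ inside $\{\operatorname{rk}>0\}$.

(b) If $Y\ne0$ is a quotient of $E^+$, then $\operatorname{Hom}(Y,F^-)=0$ by (1). Hence $\langle F,Y\rangle=\hom(F^+,Y)\ge0$, with strict inequality when $F=E$. Subobjects of $E^-$ are treated dually.

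(c) If $\sigma$ is a simplex, then $\sum_{E\in\sigma}[E]$ lies in the intersection by (b). Conversely, let $\alpha\in N_E\cap N_F$. The image of a nonzero map $F^+\to E^-$ would pair both positively and negatively with $\alpha$. Now use (1). ∎

Let $g:|\Delta|\to V$ be the map that is affine on simplices and sends $E$ to $[E]$. By Lemma 1(b), $g(v)\in N_E$ whenever $E\in\operatorname{supp}v$. If $\operatorname{supp}v\subset\mathcal H$, then $q(g(v))>0$, since all the Ext terms vanish.

**Lemma 2.** Let $\Delta'\subset\Delta$ be a full subcomplex and $\Omega\subset V$ a convex set containing $g(\Delta')$. Then
$$g:|\Delta'|\longrightarrow\Omega\cap\bigcup_{E\in\Delta'}N_E$$
is a homotopy equivalence.

*Proof.* Take a locally finite partition of unity subordinate to the sets $\Omega\cap N_E$. By Lemma 1(c), it defines a continuous map $p$ from the target to $|\Delta'|$.

If $E\in\operatorname{supp}p(\alpha)$, then both $\alpha$ and $gp(\alpha)$ lie in the convex set $\Omega\cap N_E$. So $gp\simeq\mathrm{id}$.

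For $v\in|\Delta'|$, we have $g(v)\in N_E$ for every $E$ in $\operatorname{supp}v\cup\operatorname{supp}pg(v)$. This union is therefore a simplex, and the straight-line homotopy gives $pg\simeq\mathrm{id}$. That homotopy is continuous because, over each closed simplex, it stays in a finite subcomplex. ∎

We now use two known facts.

- **Happel–Ringel** [HR, Lemma 4.1]. If $A,B$ are indecomposable objects of a hereditary abelian category and $\operatorname{Ext}^1(B,A)=0$, then every nonzero map $A\to B$ is monic or epic.
- **Kac's theorem** ([Ka] for quivers, [CB] for sheaves). Over an algebraically closed field, an indecomposable $A\in\mathcal H$ has $q([A])\le1$. If equality holds, $A$ is the only indecomposable of its class.

**Proposition 3.** Let $\alpha=\sum a_j[Y_j]$ with $Y_j\in\mathcal H$ and real $a_j\ge0$. If $q(\alpha)>0$, then $\alpha\in N_E$ for some indecomposable rigid $E\in\mathcal H$.

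*Proof.* In Steps 1–3, $k$ is algebraically closed.

*Step 1: integral approximations.* For modules, let $G=\Lambda$. For sheaves, let $G$ be the tilting bundle $\bigoplus_{0\le\vec x\le\vec c}\mathcal O(\vec x-l\vec c)$, with $l$ so large that $\operatorname{Ext}^1(G,Y_j)=0$ for all $j$.

The class $\mathcal T=\{M:\operatorname{Ext}^1(G,M)=0\}$ is closed under extensions and summands. For $M\in\mathcal T$, put $|M|=\hom(G,M)=\langle G,M\rangle$. By tilting theory, $M$ is a quotient of $G^{|M|}$, and only finitely many classes $[M]$ have $|M|$ below a given bound. Fix $\gamma$ such that $\hom(G,S)\le\gamma$ for all simple objects $S$.

For $t\in\mathbb N$, put $\alpha_t=\sum\lfloor ta_j\rfloor[Y_j]$. Choose $M\in\mathcal T$ of class $\alpha_t$ with $\hom(M,M)$ minimal. Write $M=M_1\oplus\dots\oplus M_s$ with each $M_i$ indecomposable.

For a nonsplit exact sequence $0\to A\to B\to C\to0$, we have
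$$\hom(B,B)\le\hom(A\oplus C,B)<\hom(A\oplus C,A\oplus C).$$
Minimality therefore gives $\operatorname{Ext}^1(M_i,M_j)=0$ for $i\ne j$.

*Step 2: counting rigid summands.* Let $A=M_i$ and $B=M_j$, with $i\neq j$ and $\operatorname{Hom}(A,B)\ne0$. Every nonzero map $A\to B$ is monic or epic. If both kinds occur, then $[A]=[B]$ and all these maps are isomorphisms. So one of the following holds.

- *All nonzero maps are monic.* Then $\operatorname{Ext}^1(B,A)=0$ surjects onto $\operatorname{Ext}^1(A,A)$, so $A$ is rigid. Precomposition with a nonzero map $G\to A$ is injective on $\operatorname{Hom}(A,B)$. Hence $\hom(A,B)\le|B|$.
- *All nonzero maps are epic.* Then $\operatorname{Ext}^1(B,A)=0$ surjects onto $\operatorname{Ext}^1(B,B)$, so $B$ is rigid. Composition with a simple quotient $B\to S$ is injective on $\operatorname{Hom}(A,B)$. Hence $\hom(A,B)\le\hom(A,S)\le\gamma|A|$.

Let $r$ be the number of indices $i$ for which $M_i$ is rigid. Summing these bounds, and using $q([M_i])\le1$ and $s\le|M|$, we obtain
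$$q(\alpha_t)\le|M|+(1+\gamma)\,r\,|M|.\tag{2}$$

*Step 3: the limit.* We have $|M|=O(t)$ and $q(\alpha_t)\sim t^2q(\alpha)$. By (2), $r\ge\varepsilon t$ for some $\varepsilon>0$ and all large $t$. At least $r/2$ of the rigid summands satisfy $|M_i|\le2|M|/r=O(1)$. By Kac's theorem, they belong to a finite set of isomorphism classes independent of $t$.

Hence there are an indecomposable rigid $E$ and $\eta>0$ such that, for infinitely many $t$,
$$M\cong E^{\lfloor\eta t\rfloor}\oplus M'.$$
For large such $t$, Step 1 and Lemma 1(b) give $[M']\in D_E$. Divide by $t$ and pass to the limit. We get $\alpha-\eta[E]\in D_E$, so $\alpha\in N_E$.

*Step 4: perfect fields.* The algebra $\Lambda\otimes_k\bar k$ is hereditary. Extension of scalars preserves the Euler form and commutes with $\tau$. By Steps 1–3, the extended class $\bar\alpha$ lies in $N_E$ for some module $E$. Since $\bar\alpha$ is Galois invariant, the same holds for every Galois conjugate of $E$.

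Choose a form of $E$ over a finite Galois extension of $k$, and let $E_0$ be its underlying $\Lambda$-module. Then $E_0\otimes\bar k$ is a direct sum of conjugates of $E$. It is rigid by Lemma 1(c), so $E_0$ is rigid.

The conditions on quotients and subobjects that define $N_E$ are inherited by finite direct sums. Extending the quotients of $E_0$ and the submodules of $\tau E_0$ to $\bar k$, we find $\alpha\in N_F$ for every indecomposable summand $F$ of $E_0$. ∎

## 3. Proof of Theorem A

For modules, let $V^+$ be the cone spanned by the classes $e_1,\dots,e_n$ of the simples. We have $(e_i,e_j)\le0$ for $i\ne j$.

Let $J$ be a minimal non-spherical set. It is connected. By Perron–Frobenius, the least eigenvalue of its Gram matrix has a strictly positive eigenvector $\delta_J$, and this eigenvalue is $\le0$. Thus $\delta_J\in V^+$ has support $J$, and $(\delta_J,e_i)\le0$ for all $i$. Consequently
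$$q(\alpha+t\delta_J)\le q(\alpha)\qquad(\alpha\in V^+,\ t\ge0).\tag{3}$$

**Part 1.** Put $Z=\{\alpha\in V^+:q(\alpha)\le0\}$. We claim that
$$g(\Delta)\subset V\setminus Z\subset\bigcup_EN_E.\tag{4}$$

If $v$ is supported on modules, then $q(g(v))>0$. If its support contains $P[1]$, then $\langle g(v),\nu P\rangle<0$, so $g(v)\notin V^+$. This proves the first inclusion.

For $\alpha\in V^+$, the second inclusion is Proposition 3. If $\alpha\notin V^+$, choose an indecomposable injective $\nu P$ of minimal length with $\langle\alpha,\nu P\rangle<0$. Its proper quotients are injective and shorter, so they pair nonnegatively with $\alpha$. Its nonzero submodules therefore pair negatively with $\alpha$, which says that $\alpha\in N_{P[1]}$.

As $\Lambda$ is representation-infinite, $q$ is not positive definite, so some $\delta_J$ exists. We have $-\delta_J\notin Z$. If $(1-t)\alpha-t\delta_J\in Z$ with $0\le t<1$, then $\alpha\in Z$ by (3). Thus $V\setminus Z$ is star-shaped about $-\delta_J$.

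By (4), the homotopy equivalence of Lemma 2 factors through a contractible space. Hence $\Delta$ is contractible.

**A common argument for parts 2 and 3.** Suppose that
$$g(\Delta')\subset\Pi\subset N\subset\Pi',\tag{5}$$
and that both $g:|\Delta'|\to N$ and $\Pi\hookrightarrow\Pi'$ are homotopy equivalences. Then $\Pi\hookrightarrow N$ has a right and a left homotopy inverse. Hence $|\Delta'|\simeq\Pi$.

We will also use
$$(\alpha,[E])=\langle\alpha,E\rangle-\langle\alpha,\tau E\rangle>0\qquad(\alpha\in N_E)\tag{6}$$
for nonprojective $E\in\mathcal H$. For projective $E$, the inequality $(\alpha,[E])>0$ still holds on $N_E\cap V^+$, since there $\langle E,\alpha\rangle\ge0$.

**Part 2.** Let $\Phi=\{\alpha\in V^+:(\alpha,e_i)\le0\text{ for all }i\}$. Take $\Delta'=\Delta^+$ and
$$\Pi=V^+\setminus Z,\qquad N=V^+\cap\bigcup_{E\in\Delta^+}N_E,\qquad\Pi'=V^+\setminus\Phi.$$
Then (5) holds by Proposition 3 and (6).

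For each minimal non-spherical $J$, consider the homotopy
$$\alpha\longmapsto\alpha-s\Big(\min_{j\in J}\frac{\alpha_j}{(\delta_J)_j}\Big)\delta_J,\qquad0\le s\le1.$$
It preserves $\Pi$ by (3), and it preserves $\Pi'$ because $\Phi+\mathbb R_{\ge0}\delta_J\subset\Phi$. It never enlarges supports, and it fixes vectors with spherical support. At $s=1$, the support does not contain $J$.

Performing these homotopies in turn deformation retracts both $\Pi$ and $\Pi'$ onto the set of nonzero vectors of $V^+$ with spherical support. That set is the product of $\mathbb R_{>0}$ with the complex of spherical sets.

**Part 3.** If $\chi>0$, then $\mathbb X$ has the cluster category of a Euclidean quiver, and part 1 applies. Assume $\chi\le0$.

The space $V/\mathbb R\delta$, with the form $q$, is the root space of the star-shaped diagram with arms of $p_i-1$ vertices [CB]. The central coordinate $a$ is the rank. Write $a_{ij}$ for the coordinates on the arms, and put $a_{i0}=a$ and $a_{ip_i}=0$. Completing squares gives
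$$q=\frac\chi2a^2+\frac12\sum_i\sum_{j=1}^{p_i}\Big(a_{i,j-1}-a_{ij}-\frac a{p_i}\Big)^2.$$
So $V$ has linear coordinates $(a,b,u)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which $q=\frac\chi2a^2+\|u\|^2$. Take $\Delta'=\Delta$ and
$$\Pi=\{a\ge0,\ q>0\},\qquad N=\{a\ge0\}\cap\bigcup_EN_E,\qquad\Pi'=\{a\ge0,\ u\ne0\}.$$

We check $\Pi\subset N$. Any real class of rank zero becomes a nonnegative combination of simple sheaves after adding a large multiple of $\delta$. Let $\alpha\in\Pi$.

If $a>0$, then $\alpha-a[\mathcal O(-l\vec c)]$ is such a combination for large $l$, and Proposition 3 applies to $\alpha$. If $a=0$, Proposition 3 gives $\alpha+l\delta\in N_E$ for some $l$ and $E$. The sheaf $E$ is torsion, because $N_E$ contains a class of rank zero. So $N_E$ is invariant under translation by $\mathbb R\delta$, and $\alpha\in N_E$.

Next, if $a\ge0$ and $u=0$, then $(\alpha,[E])=\chi a\operatorname{rk}E\le0$ for every $E$. So (6) gives $N\subset\Pi'$.

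Finally, scaling $a$ and $b$ to zero deformation retracts both $\Pi$ and $\Pi'$ onto $\mathbb R^{n-2}\setminus\{0\}$. Hence $\Delta\simeq S^{n-3}$. ∎

## 4. Proof of Theorem B

**Lemma 4.** The link of a simplex $\sigma$ is a join of complexes $\Delta(\mathcal H_i)$, where the $\mathcal H_i$ are categories of our two kinds over $k$, of total rank $n-|\sigma|$.

*Proof.* By induction it suffices to treat a vertex $E$. For modules, the link is the cluster complex of a hereditary algebra of rank $n-1$; see [H] or [IT, §1].

For sheaves, let $\mathcal H'=\{Y:\operatorname{Hom}(E,Y)=0=\operatorname{Ext}^1(E,Y)\}$, which has rank $n-1$. If $E$ is a bundle, $\mathcal H'$ is a hereditary module category. If $E$ is torsion, it is the product of some $\operatorname{coh}\mathbb X'$ with a possibly zero module category of type $A$. These are theorems of Hübner–Lenzing and Geigle–Lenzing; see [S, §3]. We identify the link of $E$ with $\Delta(\mathcal H')$.

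For a sheaf $M$ with $\operatorname{Ext}^1(E,M)=0=\operatorname{Ext}^1(M,E)$, let $M'$ be the cone of $\operatorname{Hom}(E,M)\otimes E\to M$. It lies in $D^b(\mathcal H')$. For two such sheaves, the long exact sequences give
$$\operatorname{Hom}(M',N')=\operatorname{Hom}(M,N)/(\text{maps through }\operatorname{add}E),\qquad\operatorname{Hom}(M',N'[1])=\operatorname{Ext}^1(M,N).$$

If $M$ is a vertex of the link, then $M'$ is indecomposable, and it lies in $\mathcal H'$ or in $\mathcal H'[1]$. If $M'=P[1]$, then $\operatorname{Ext}^1(P,Y)=\operatorname{Hom}(M,Y[2])=0$ for all $Y\in\mathcal H'$, so $P$ is projective in $\mathcal H'$. Thus $M\mapsto M'$ embeds the link as a full subcomplex of $\Delta(\mathcal H')$.

For surjectivity, let $Y$ be a vertex of $\Delta(\mathcal H')$. Complete the universal map $Y\to E^a[1]$ to a triangle $E^a\to M\to Y\to E^a[1]$. Then $\operatorname{Hom}(M,E[1])=0=\operatorname{Hom}(E,M[1])$, and the first map is evaluation. It suffices to show that $M$ is a sheaf, for then one of its indecomposable summands maps to $Y$.

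This is clear if $Y\in\mathcal H'$. If $Y=P[1]$, then $M\cong C\oplus K[1]$, where $C$ and $K$ are the cokernel and kernel of $P\to E^a$. In particular $\operatorname{Hom}(K,E)=0$.

The middle term $B$ of the almost split sequence $0\to\tau E\to B\to E\to0$ lies in $\mathcal H'$. So $\operatorname{Ext}^1(P,B)=0$, which gives $\operatorname{Ext}^1(P,E)=0$ and then $\operatorname{Ext}^1(K,E)=0$. By Serre duality, $\tau K\in\mathcal H'$. Therefore $\operatorname{Ext}^1(P,\tau K)=0$. Its quotient $\operatorname{Ext}^1(K,\tau K)=D\operatorname{End}K$ vanishes too, so $K=0$. ∎

By Theorem A and the finite type case, every $\Delta(\mathcal H)$ is $(\min(n,3)-2)$-connected. For sheaves with $\chi\le0$, this uses
$$n-2=\sum(p_i-1)\ge2\sum(1-1/p_i)\ge4.$$
The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. So Lemma 4 shows that the link of $\sigma$ is simply connected whenever $|\sigma|\le n-3$.

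If $|\sigma|=n-2$, the link is a line or a polygon of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. These polygons have $4$, $5$, $6$ and $8$ sides, and they are the rank-two cycles. The last two do not occur over an algebraically closed field. This also settles the case $n\le2$.

Let $n\ge3$, and let $\mathcal P_j$ be the order complex of the poset of simplices with at least $j$ vertices. Then $\mathcal P_1\cong|\Delta|$ is simply connected, and $\mathcal P_{n-1}$ is the subdivided exchange graph.

The space $\mathcal P_j$ is obtained from $\mathcal P_{j+1}$ by coning off the link of each simplex with $j$ vertices. For $j\le n-3$, this changes neither $\pi_0$ nor $\pi_1$. Hence $\mathcal P_{n-2}$ is simply connected. It is obtained from the exchange graph by filling the rank-two cycles and coning off lines, and coning off lines does not affect $\pi_0$ or $\pi_1$. ∎

## 5. Proof of Theorem C

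Now $k$ is algebraically closed and $\mathcal C$ is the cluster category of $Q$. Write $X=\sum c_iX_i$ with all $c_i>0$, and put $X_\oplus=\bigoplus X_i$.

### 5.1. Foliations and indices

We recall the construction of [QT1, §§3–4]. For a simplex $\sigma$, complete the minimal right $\operatorname{add}\sigma$-approximation of $X_i[1]$ to a triangle
$$X_i\to W_i\to U_i\to X_i[1].\tag{7}$$
Put $W(\sigma)=\bigoplus W_i$ and $U(\sigma)=\bigoplus U_i$. Adding the summands of $W(\sigma)$ to $\sigma$ gives a simplex $\sigma^+$.

For a nonzero rigid object $M=\bigoplus M_j^{d_j}$, let $\underline M=\sum d_jM_j/\sum d_j$, and put $\underline0=0$. The flow at a point $v$ with support $\sigma$ is
$$b-\epsilon(b)\,v,\qquad b=\sum c_i\big(\underline{W_i}-\underline{U_i}\big),\tag{8}$$
where $\epsilon(b)$ is the sum of the coefficients of $b$.

By [QT1, Theorem 4.2], this defines a foliation with singular points $X$ and $X[1]$. Each leaf is a chain of straight segments indexed by an interval of $\mathbb Z$. A last segment, if there is one, ends at $X$, and a first segment starts at $X[1]$. Reversing the leaves gives the foliation of $\mathcal C^{\rm op}$ with sink $X[1]$.

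The foliation is *compact* if every leaf has both endpoints, and *semi-compact* if every leaf has at least one.

Let $(\sigma_j)$ be the successive supports of the nonsingular points of a leaf. By (8),
$$\sigma_{j+1}=\sigma_j^+\ \text{ if }\sigma_j^+\ne\sigma_j,\qquad\sigma_{j+1}\subsetneq\sigma_j\ \text{ otherwise}.\tag{9}$$

For a cluster $T$, every object $Z$ has a triangle $Z\to T^0\to T^1\to Z[1]$ with $T^0,T^1\in\operatorname{add}T$. Its *index* is $\theta^T(Z)=[T^1]-[T^0]\in\mathbb Z^T$. We use two standard facts.

**(I1)** [DK, Proposition 2.1] If $Z$ is rigid and the triangle is minimal, then $T^0$ and $T^1$ have no common summand. In particular, each coordinate of $\theta^T$ has weakly constant sign on the vertices of any simplex.

**(I2)** [P, Proposition 2.2] Let $Z'\to Z\to Z''\to Z'[1]$ be a triangle such that every map $T[-1]\to Z''$ lifts to $Z$. Then $\theta^T(Z)=\theta^T(Z')+\theta^T(Z'')$.

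If $T\supset\sigma^+$, then (7) is the minimal triangle of $X_i$ with respect to $T$. By (I1), $W(\sigma)$ and $U(\sigma)$ therefore have no common summand.

### 5.2. Monotonicity

Write $Y\preceq Z$ if every morphism $Y[-1]\to Z$ factors through $\operatorname{add}X_\oplus$. The next lemma is a categorical counterpart of the monotonicity and acyclicity results of [QT2].

**Lemma 5.** Along any leaf:

(a) If $Y\preceq Z$ for all $Z\in\sigma_j$, then $Y\preceq Z$ for all $Z\in\sigma_l$ and all $l\ge j$. This applies in particular to every $Y\in\sigma_j$.

(b) The simplices $\sigma_j$ are pairwise distinct.

*Proof.* (a) By (9), it suffices to show $Y\preceq W_i$ for the triangles (7) of $\sigma_j$. Let $f:Y[-1]\to W_i$. Its composite with $W_i\to U_i$ factors as
$$Y[-1]\xrightarrow{e}X'\xrightarrow{h}U_i,\qquad X'\in\operatorname{add}X_\oplus.$$
Since $X_\oplus$ is rigid, $h$ lifts to $h':X'\to W_i$. Then $f-h'e$ factors through $X_i$, as required.

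(b) If $Y\preceq Z$ and $Z\preceq Y$, then every composite $Y[-1]\to Z\to Y[1]$ vanishes, because $X_\oplus$ is rigid. The 2-Calabi–Yau pairing then gives $\operatorname{Ext}^1(Y,Z)=0$.

Suppose $\sigma_a=\sigma_c$ with $a<c$. Applying (a) around this cycle shows that $Y\preceq Z$ for all $Y,Z\in\sigma_a\cup\dots\cup\sigma_c$. So these simplices lie in one cluster $T$, and by (9) so do the corresponding $\sigma_j^+$. The vector $b$ in (8) is therefore constant along this part of the leaf, which is thus a straight segment in $T$. A straight segment cannot leave an open face and return to it. ∎

Consequently, a leaf that fails to reach $X$ meets infinitely many vertices in the forward direction. The same holds for $X[1]$ in the backward direction. This recovers compactness in Dynkin type.

### 5.3. Euclidean quivers

Identify $\mathcal C$ with the cluster category of a weighted projective line with $\chi>0$ [BKL]. Its objects are sheaves, the objects in tubes are the torsion sheaves, and $[1]$ acts as $\tau$. Morphisms are graded, in degrees $0$ and $1$:
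$$\operatorname{Hom}_{\mathcal C}(A,B)=\operatorname{Hom}(A,B)\oplus\operatorname{Ext}^1(A,\tau^{-1}B).$$

There are finitely many indecomposable rigid torsion sheaves. The indecomposable bundles are semistable, and there are finitely many of them up to twisting by $\mathbb Z\vec c$ [GL]. Normalize the slope $\mu$ by $\deg\delta=1$. Then, uniformly for indecomposable bundles,
$$\langle A,B\rangle=\operatorname{rk}A\cdot\operatorname{rk}B\cdot(\mu B-\mu A)+O(1).\tag{10}$$

**Lemma 6.** There is $\kappa>0$, depending on $X$, with the following property. Let $Y\preceq Z$ be indecomposable bundles with $|\mu Y-\mu Z|>\kappa$. Then some $X_i$ is a bundle, and:

(a) if $\mu Y<\mu Z$, then $\mu Y<\kappa$ and $\mu Z>-\kappa$;

(b) if $\mu Y>\mu Z$, then $\mu Y<\kappa$ or $\mu Z>-\kappa$.

*Proof.* Put $Y'=\tau^{-1}Y$, so that $\mu Y'-\mu Y$ is constant. The composition map
$$\bigoplus_i\operatorname{Hom}_{\mathcal C}(X_i,Z)\otimes\operatorname{Hom}_{\mathcal C}(Y',X_i)\longrightarrow\operatorname{Hom}_{\mathcal C}(Y',Z)$$
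is graded and surjective. Take $\kappa$ sufficiently large.

In case (a), $\operatorname{Hom}(Y',Z)\ne0$ by (10). So $\operatorname{Hom}(Y',X_i)\ne0\ne\operatorname{Hom}(X_i,Z)$ for some $i$. This $X_i$ is a bundle, and $\mu Y'\le\mu X_i\le\mu Z$ by semistability.

In case (b), the degree-one part of the target is $\operatorname{Ext}^1(Y,Z)$. Its dimension is at least $\mu Y-\mu Z-O(1)$. The terms with $X_i$ torsion have bounded dimension, since the ranks of $Y$ and $Z$ are bounded. So some bundle $X_i$ contributes in degree one. Then $\operatorname{Hom}(Y',X_i)\ne0$ or $\operatorname{Hom}(X_i,Z)\ne0$, giving $\mu Y'\le\mu X_i$ or $\mu X_i\le\mu Z$. ∎

If all $X_i$ are torsion, Lemmas 5(a) and 6 bound the slopes of the bundles along each leaf. So each leaf meets finitely many vertices, and the foliation is compact.

Now let $X$ be arbitrary, and suppose that some leaf has no endpoint. Then $|\mu|$ is unbounded along it in both directions. By Lemma 6(a), the slopes are bounded above in the forward direction and bounded below in the backward direction. So a bundle $Y$ with $\mu Y\ge\kappa$ occurs before a bundle $Z$ with $\mu Z\le-\kappa$. This contradicts Lemma 6(b).

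This proves part 2 and the "if" direction of part 1.

### 5.4. A Kronecker obstruction

**Lemma 7.** Let $A,B$ belong to a cluster $T$. Suppose that $\operatorname{End}T$, modulo maps factoring through $\operatorname{add}(T\setminus\{A,B\})$, is the Kronecker algebra with $m\ge2$ independent maps $B\to A$. Extend $\theta=\theta^T$ affinely over simplices. If
$$\theta_B(X)<0<\theta_A(X)+\theta_B(X),$$
then no leaf through the interior of $T$ reaches $X$.

*Proof.* Number the supports so that $\sigma_0=T$. We first show that every $\sigma_j$ with $j\ge0$ has a vertex with $\theta_B<0$. For $j=0$, take $B$.

Assume the claim for $\sigma_j$, and put $W=W(\sigma_j)$ and $U=U(\sigma_j)$. By (I1), $\theta_B(U)\le0$ and $\theta_B(X_\oplus)<0$. By Lemma 5(a), every map $T[-1]\to U$ factors through $\operatorname{add}X_\oplus$, so it lifts to $W$. Then (I2) gives $\theta_B(W)<0$.

Every summand of $W$ belongs to $\sigma_{j+1}$. This is clear if $\sigma_j^+\ne\sigma_j$. Otherwise, the summand has positive coefficient in $b$, because it does not occur in $U$. By (8), its coordinate increases whenever it is sufficiently small, so it cannot fall to zero. This proves the claim.

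By (I1), it follows that $\theta_B<0$ on the entire forward half-leaf.

Suppose that the leaf reaches $X$. The function $\theta_A+\theta_B$ is negative inside $T$ and positive at $X$, so it vanishes at some point in between. The simplex containing that point also contains a rational point with $\theta_A=-\theta_B>0$. Clearing denominators gives a rigid object $Z$ with $\theta_A(Z)=-\theta_B(Z)=t>0$.

Take its minimal triangle
$$Z\xrightarrow{f}T^0\xrightarrow{d}T^1\xrightarrow{h}Z[1].$$
For any $\varphi:T^0\to T^1$, rigidity gives $h\varphi f=0$, so $h\varphi$ factors through $d$. As $h$ is a right $\operatorname{add}T$-approximation, $h\varphi=hyd$ for some $y\in\operatorname{End}T^1$. Therefore $\varphi=yd+dx$ for some $x\in\operatorname{End}T^0$.

In the Kronecker quotient, (I1) shows that $T^0$ becomes $B^t$ and $T^1$ becomes $A^t$. We obtain a surjection
$$M_t(k)\oplus M_t(k)\longrightarrow k^{mt^2},\qquad(x,y)\longmapsto yd+dx.$$
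Its kernel contains $(1,-1)$. So $2t^2>mt^2$, a contradiction. ∎

### 5.5. Non-compactness

Assume that $Q$ is wild, or that $Q$ is Euclidean and some $X_i$ is a bundle. We construct a cluster satisfying Lemma 7.

For a simplex $\sigma$, let $\mathcal C_\sigma$ be the Iyama–Yoshino reduction [IY]. It is an algebraic 2-Calabi–Yau category [BIRS], whose clusters are the sets $T\setminus\sigma$ for clusters $T\supset\sigma$. If one of its clusters has an acyclic quiver, then $\mathcal C_\sigma$ is the cluster category of that quiver, with this cluster corresponding to the projectives [KR].

Let $X_\sigma$ be the image of $W(\sigma)$ in $\mathcal C_\sigma$. It is rigid. For every cluster $T\supset\sigma$,
$$\theta^T(X_i)\big|_{T\setminus\sigma}=\theta^{T\setminus\sigma}(W_i),\tag{11}$$
where the right side is computed in $\mathcal C_\sigma$. Indeed, (I2) applies to (7), the vector $\theta^T(U_i)$ is supported on $\sigma$, and the triangle defining $\theta^T(W_i)$ induces a triangle in $\mathcal C_\sigma$.

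**Claim.** There is a simplex $\rho$ with $n-2$ vertices and infinite link such that $X_\rho\ne0$.

*Euclidean case.* Let $\rho$ be a maximal rigid set of indecomposable torsion sheaves. It has $\sum(p_i-1)=n-2$ elements. Its link is nonempty, consists of bundles, and is stable under twisting by $\vec c$. So the link is infinite.

If $X_\rho=0$, then $W(\rho)$ and $U(\rho)$ both lie in $\operatorname{add}\rho$. By (7), $\operatorname{Hom}_{\mathcal C}(X_\oplus,S)=0$ for an ordinary simple sheaf $S$. This is impossible when $X_\oplus$ has a bundle summand.

*Wild case.* The quiver $Q$ has a full subquiver $Q'$ that is either Euclidean or a Kronecker quiver with at least three arrows. Choose an indecomposable $kQ'$-module $R$ with self-extensions. If $Q'$ is Euclidean, take its dimension vector to be the null root. As a $kQ$-module, $R$ is regular.

We use the standard asymptotic results for connected wild quivers [Ke]. For nonzero regular modules $R,Z$ and $l\gg0$, the module $\tau^lR$ is sincere, $\operatorname{Hom}(Z,\tau^lR)\ne0$, and $\operatorname{Hom}(R,\tau^{-l}Z)=0$. Hence $\langle\tau^{-l}Z,R\rangle>0$ for $l\gg0$ whenever $Z\ne0$ is preprojective or regular.

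The shift of $\mathcal C$ carries foliations to foliations. Replacing $X$ by $X[-l]$ for large $l$, we may therefore assume that $M=X_\oplus[1]$ is a module with $\langle M,R\rangle>0$.

Let $T$ be the cluster of projectives, and let $\sigma$ consist of those at vertices outside $Q'$. Then $\mathcal C_\sigma$ is the cluster category of $Q'$. The vector $\theta^T(X_\oplus)$ is the class $[M]$ in the basis of projectives. So (11) gives
$$\sum_{j\in Q'_0}\theta^{T\setminus\sigma}_j(X_\sigma)\dim R_j=\langle M,R\rangle\ne0.$$

If $Q'$ has two vertices, take $\rho=\sigma$. Otherwise $Q'$ is Euclidean, and $X_\sigma$ is not regular, since regular modules pair to zero with the null root. The Euclidean case, applied in $\mathcal C_\sigma$, gives a simplex $\rho'$ with $(X_\sigma)_{\rho'}\ne0$. Put $\rho=\sigma\cup\rho'$. By (11), the objects $X_\rho$ and $(X_\sigma)_{\rho'}$ have the same index, which is nonzero by (I1). This proves the claim.

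The quiver of a cluster of $\mathcal C_\rho$ has two vertices. It is a full subquiver of the quiver of a cluster of $\mathcal C$, so it has no loops or 2-cycles. Hence $\mathcal C_\rho$ is the cluster category of an $m$-Kronecker quiver, and $m\ge2$ because the link is infinite.

Write $\langle1\rangle$ for the shift of $\mathcal C_\rho$. Choose a cluster $\{A,B\}$ of $\mathcal C_\rho$ with $X_\rho\in\operatorname{add}(A\oplus B)\langle-2\rangle$. Identify it with the projectives, with $B$ simple. Then $X_\rho\langle1\rangle$ is a nonzero sum of copies of $\tau^{-1}B$ and $\tau^{-1}A$, whose classes are
$$m[A]-[B]\qquad\text{and}\qquad(m^2-1)[A]-m[B].$$
In both classes, the coefficient of $[B]$ is negative and the sum of the coefficients is positive. By (11), Lemma 7 applies to $T=\rho\cup\{A,B\}$. So the foliation is not compact, which completes part 1.

### 5.6. Leaves with no endpoint

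Take the three-vertex path algebra with projectives $B,A,A'$, where $B$ is simple and $\operatorname{rad}A\cong\operatorname{rad}A'\cong B^2$. A map $B^w\to A^u\oplus A'^{u'}$ is the same as a representation of
$$\bullet\leftleftarrows\bullet\rightrightarrows\bullet$$
of dimension vector $(u,w,u')$. The self-extensions of this representation are those of the corresponding two-term complex.

There is an exceptional representation of dimension $(4,2,1)$. To obtain it, reverse the left pair of arrows, take the exceptional Kronecker representation of dimension $(0,2,1)$, and apply the reflection functor at the left vertex. It gives an indecomposable rigid module $M$ with a resolution
$$0\to B^2\to A^4\oplus A'\to M\to0.$$

Put $X=M[-1]$ and $T=\{A,B,A'\}$. Then $\theta^T(X)=4[A]+[A']-2[B]$. By Lemma 7 for the maps $B\to A$, no leaf through the interior of $T$ reaches $X$.

In $\mathcal C^{\rm op}$, the index of $X[1]=M$ is $2[B]-4[A]-[A']$. By Lemma 7 for the maps $A'\to B$ of $\mathcal C^{\rm op}$, none of these leaves starts at $X[1]$. This proves part 3. ∎
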